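# Floquet Green's function and Floquet quantum master equation for interacting transport: Agreement with the exact solution at weak coupling or weak interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Floquet non-equilibrium Green's functions (NEGF) and Floquet quantum master equations (FQME) have been seen to agree for a driven quantum dot that is both non-interacting and weakly coupled. We construct an interacting Floquet Green's function and a time-local FQME for which either condition is enough. The only change to the Floquet–Redfield equation is that the tunneling operators are damped while they are propagated. For wide-band leads, we prove that the long-time error of the many-body state is at most of order $(\Gamma/D)\min(1,U/D)$, up to two logarithms and a stability factor. Here $\Gamma$ is the level width, $U$ is the interaction, and $D$ is the sum of $\Gamma$, the temperature and the distance to the nearest photon-assisted threshold. The bound holds for any periodic drive, including at zero temperature. We bound the stability factor at weak interaction, and at weak coupling under an explicit ergodicity condition. As an application, we obtain a Coulomb blockade plateau under circular light.

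## I. Introduction

Light changes the current through a molecule or quantum dot by opening photon-assisted tunneling channels. Floquet theory describes these channels at any field strength, and it can be combined with either Green's functions or master equations. Green's functions give level broadening exactly for free electrons. Master equations give Coulomb blockade exactly in the limit of vanishing tunneling.

Mosallanejad, Wang and Dou [1] compared two Floquet NEGF and two FQME schemes. They found numerical agreement for a non-interacting dot at weak coupling. With interactions, their Green's function ansatz missed the heights of the current plateaus, while their master equations contain no broadening. Recent work gives closed Floquet NEGF formulas for free electrons [2] and numerical benchmarks of Floquet master equations [3].

Several methods add broadening to a master equation. The exact time-local equation for free electrons is known [4]. Esposito and Galperin [5] and Jin *et al.* [6] replace the free propagator in the Born approximation by a dissipative one. Saptsov and Wegewijs [7] expand about the infinite-temperature Lindbladian, and Nestmann and Wegewijs [8] cast that expansion in time-local form. We take the damping from Ref. [7], together with the cancellation of the short-time singularity of the lead correlations. Our equation is a close relative of the first order of Ref. [8], but it needs no inverse damped propagator. These constructions come without error bounds for interacting dots.

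Rigorous results cover other regimes. The weak-coupling theorems [9–12] require integrable bath correlations. A zero-temperature Fermi edge has correlations that decay only as $1/t$. Moreover, those bounds do not improve when the interaction is small. Steady states at finite coupling have been constructed for small interactions by perturbation theory [13], which does not reach Coulomb blockade.

In this work we prove an error bound that is the *product* of the two small parameters. One finite-dimensional equation is then exact for free electrons at every coupling, and gives the plateau heights of interacting dots down to zero temperature. To our knowledge, no bound of this form was known, even without driving. Section II derives the two methods and their errors (Theorems 1 and 2). Section III bounds the stability factor and treats two examples. All results are analytical.

## II. Theory

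### A. Model Hamiltonian

We set $\hbar=k_B=1$. The dot has $n$ spin orbitals and the Hamiltonian

$$H(t)=\sum_{ij}h_{ij}(t)d_i^\dagger d_j+V(t),\qquad U=\sup_t\|V(t)\|. \tag{1}$$

Both terms are continuous, have period $\tau_0=2\pi/\omega$, and commute with the number operator $N$. Otherwise $V$ is arbitrary.

The leads consist of $m$ channels $\alpha$, with chemical potentials $\mu_\alpha$ and temperature $T\ge0$. Channel $\alpha$ couples to $a_\alpha=\sum_iw_{\alpha i}d_i$. We assume that the width matrix $\mathbf\Gamma=w^\dagger w$ has its eigenvalues in $[g,\Gamma]$, with $g>0$. We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $n$, $m$ and $\Gamma/g$.

Wide-band leads are described by input fields [14] with $\{b_\alpha(t),b^\dagger_{\alpha'}(s)\}=\delta_{\alpha\alpha'}\delta(t-s)$. Their state is Gaussian, with

$$\langle b_\alpha^\dagger(s)b_\alpha(t)\rangle=\int\frac{d\xi}{2\pi}f(\xi-\mu_\alpha)e^{-i\xi(t-s)},\qquad f(\xi)=\frac1{1+e^{\xi/T}}.$$

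At $t=0$ the dot is uncorrelated with the leads, in any state commuting with $N$. For $H=0$ the Heisenberg operators are

$$j_t^0(d)=e^{-\mathbf\Gamma t/2}d+\int_0^te^{-\mathbf\Gamma(t-s)/2}w^\dagger b(s)\,ds. \tag{2}$$

They obey the canonical anticommutation relations, so $j_t^0$ extends to all dot operators. The full evolution is

$$j_tX=W_t^\dagger j_t^0(X)W_t,\qquad i\partial_tW_t=j_t^0(H(t))W_t,\qquad W_0=1. \tag{3}$$

Its Dyson series converges in norm. The exact density matrix is defined by $\mathrm{Tr}\,\rho(t)X=\langle j_tX\rangle$.

*Energy scales.* Let $\mathcal E_a$ be the many-body quasi-energies of $H(t)$. Let $\Delta$ be the smallest distance from any $\mu_\alpha$ to a threshold $\mathcal E_a-\mathcal E_b+k\omega$, where $N_a=N_b+1$ and $k\in\mathbb Z$. Define

$$D=\Gamma+T+\Delta,\qquad E=D+\sup_t\|H(t)\|+\max_\alpha|\mu_\alpha|,\qquad \eta=\frac\Gamma D\min\Big(1,\frac UD\Big). \tag{4}$$

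*Notation.* The index $p=(\alpha,\pm)$ labels $a_p=a_\alpha^\dagger$ or $a_\alpha$, likewise $b_p$, and $\mu_p=\pm\mu_\alpha$. The index $\bar p$ labels the adjoint. The graded commutator $[\![\cdot,\cdot]\!]$ is an anticommutator for two odd operators and a commutator otherwise. We put $\delta_pX=[\![a_p,X]\!]$. An operator is *linear* if it lies in the span of the $d_i$ and $d_i^\dagger$.

The infinite-temperature dissipator is $\mathcal D=\sum_\alpha\mathcal D_\alpha$, where

$$\mathcal D_\alpha X=\tfrac12\big(a_\alpha^\dagger\hat Xa_\alpha+a_\alpha\hat Xa_\alpha^\dagger-\{a_\alpha,a_\alpha^\dagger\}X\big) \tag{5}$$

and $\hat X=\pm X$ for even or odd $X$. Consider a monomial in the Majorana operators of the eigenmodes of $\mathbf\Gamma$. Then $\mathcal D$ multiplies it by minus half the sum of the widths of its factors. Hence $\mathcal D$ acts factor by factor on antisymmetrized products. In the Hilbert–Schmidt norm it is self-adjoint, $\|\mathcal D\|\le n\Gamma$, and $\mathcal D\le-g/2$ on traceless operators. The anticommutation relations give

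$$\sum_{p\in\alpha}\delta_p\delta_{\bar p}=0,\qquad \sum_pa_p\,\delta_{\bar p}c=-2\mathcal Dc\quad\text{for linear }c. \tag{6}$$

### B. Exact equation of motion

We collect four tools. Equations (2) and (3) also give the continuity estimate

$$\|j_sa_p-j_{s'}a_p\|\lesssim\sqrt{\Gamma E|s-s'|}. \tag{7}$$

*Input–output relation.* For every dot operator $Y$,

$$[\![b_p(s),j_tY]\!]=\mathbf 1_{0<s<t}\,[\![j_sa_p,j_tY]\!]. \tag{8}$$

For $H=0$ and linear $Y$, this follows from Eq. (2). In general, write $j_tY=W_s^\dagger MW_s$. The Dyson series of $W_s$ contains only times before $s$, so $W_s$ commutes with $b_p(s)$. The series of $M$ contains only later times. By the Leibniz rule, $[\![b_p(s),M]\!]=[\![j_s^0a_p,M]\!]$, which proves Eq. (8).

*Wick's theorem.* For an operator $M$ of the total system, put $F(s)=\langle[\![b_p(s),M]\!]\rangle$. A smeared field has norm $\|b_p(\phi)\|=\|\phi\|_2$, so $\|F\|_2\le2\|M\|$. Wick's theorem reads

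$$\langle b_p(r)M\rangle=\tfrac12F(r)+(k_p*F)(r),\qquad k_p(\tau)=-\frac i2\,\frac{Te^{i\mu_p\tau}}{\sinh\pi T\tau}, \tag{9}$$

with a principal value at $\tau=0$. For $\tau>0$,

$$k_p(\tau)=-\frac i2\int\nu(dy)\,e^{i(\mu_p+iy)\tau}. \tag{10}$$

Here $\nu$ gives weight $2T$ to each Matsubara frequency $y=\pi T,3\pi T,\dots$. At $T=0$, $\nu(dy)=dy/\pi$ on $y>0$.

*One time step.* Put $\beta_p=\int_r^{r+\epsilon}b_p(s)ds$, so that $\|\beta_p\|=\sqrt\epsilon$, and let $L_r=i[H(r),\cdot]+\mathcal D$. Equation (2) gives

$$j^0_{r+\epsilon}c=j_r^0(c+\epsilon\mathcal Dc)+\sum_p\beta_p\delta_{\bar p}c+O(\epsilon^{3/2})$$

for linear $c$. The $\beta_p$ anticommute with all earlier fields. Expanding an antisymmetrized product and using Eq. (3), we obtain

$$j_{r+\epsilon}X=j_r(X+\epsilon L_rX)+\sum_p\beta_p\,j_r\delta_{\bar p}X+\frac14\sum_{pp'}[\beta_p,\beta_{p'}]\,j_r\delta_{\bar p'}\delta_{\bar p}X+o(\epsilon) \tag{11}$$

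in norm.

The double sum does not contribute to time derivatives of expectation values, because $\langle M[\beta_p,\beta_{p'}]M'\rangle=o(\epsilon)$ for fixed $M,M'$. By norm approximation it suffices to check this for polynomials in the fields. Contractions of $\beta_p/\sqrt\epsilon$ with a fixed field tend to zero. The remaining contraction is proportional to

$$\int dv\,\frac{\sin^2(v/2)}{v^2}\,\big[1-2f(v/\epsilon-\mu_\alpha)\big].$$

This tends to zero, since the bracket tends to $\operatorname{sgn}v$.

*The singular integral.*

**Lemma 1.** Suppose $|F_p|\le B\sqrt\Gamma$ and $\|F_p\|_2\le B$. Suppose that $F=\sum_pF_p$ obeys $|F(s)-F(s')|\le B\sqrt{\Gamma E|s-s'|}$ within a distance $\tau_1\le1/E$ of $r$. Then $\sum_pk_p*F_p$ is continuous at $r$, and

$$\Big|\sum_p(k_p*F_p)(r)\Big|\lesssim B\sqrt\Gamma\,\ln\frac2{\Gamma\tau_1}.$$

*Proof.* For $|\tau|<\tau_1$ we have $k_p(\tau)=-i/(2\pi\tau)+O(E)$. The singular part is odd and independent of $p$, so it acts on the Hölder function $F$. This region gives a continuous contribution of order $B\sqrt\Gamma$. Elsewhere we use $|k_p(\tau)|\le1/(2\pi|\tau|)$. The uniform bound on $F_p$ gives the logarithm from $\tau_1<|\tau|<1/\Gamma$. The Cauchy–Schwarz inequality bounds the region $|\tau|>1/\Gamma$ by $CB\sqrt\Gamma$. ∎

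The last step replaces the usual assumption of integrable bath correlations.

For odd $Y$, linear $c$ and $\operatorname{Im}z>0$, define the exact retarded function

$$G_{Y,c}(z,t)=-i\int_0^te^{iz(t-s)}\langle\{j_tY,j_sc\}\rangle\,ds. \tag{12}$$

Now average Eq. (11) at $r=t$ for even $X$. By Eqs. (8) and (9), the noise term involves $F_p(s)=\mathbf 1_{0<s<t}\langle\{j_sa_p,j_t\delta_{\bar p}X\}\rangle$. By Eq. (6), the sum over $p\in\alpha$ vanishes as $s\uparrow t$. By Eq. (7), it is then Hölder continuous across $s=t$. Lemma 1 allows $\epsilon\to0$, and Eq. (10) gives

$$\frac d{dt}\langle j_tX\rangle=i\,\mathrm{Tr}\,\rho[H,X]+\sum_\alpha I_\alpha(X,t),$$

$$I_\alpha(X,t)=\mathrm{Tr}\,\rho\,\mathcal D_\alpha X+\frac12\int\nu(dy)\sum_{p\in\alpha}G_{\delta_{\bar p}X,\,a_p}(\mu_p+iy,t). \tag{13}$$

The right derivative just computed is continuous for $t>0$, so it is the derivative. The current into the dot from channel $\alpha$ is $J_\alpha=I_\alpha(N,t)$. This is the Jauho–Wingreen–Meir formula [15], written at Matsubara frequencies.

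### C. Floquet Green's function for interacting systems

For linear $c$ and $y=\operatorname{Im}z>0$, let $\mathcal G_c(z,t)$ be the periodic odd dot operator that solves

$$(i\partial_t+z-i\mathcal D)\mathcal G_c-[H(t),\mathcal G_c]=c. \tag{14}$$

It exists and is unique, because the homogeneous evolution contracts the Hilbert–Schmidt norm at rate at least $y+g/2$. Expanding $\mathcal G_c$ and $H$ in harmonics $e^{-ik\omega t}$ gives

$$(z+k\omega-i\mathcal D)\mathcal G_k-\sum_{k'}[H_{k-k'},\mathcal G_{k'}]=\delta_{k0}\,c.$$

This is the vector-like Floquet NEGF equation of Ref. [1], with $h$ replaced by $[H,\cdot]$ and the self-energy by $i\mathcal D$. For $V=0$ its solution is linear, and the two equations coincide.

We approximate $G_{Y,c}$ by $\mathrm{Tr}\,\rho\{Y,\mathcal G_c\}$. Let $q_c(z)$ be the supremum over $t$ of the distance from $\mathcal G_c(z,t)$ to the linear operators.

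**Theorem 1.** For all $t>0$,

$$\big|G_{Y,c}(z,t)-\mathrm{Tr}\,\rho(t)\{Y,\mathcal G_c(z,t)\}\big|\lesssim\frac{\|Y\|}y\Big[\Gamma q_c(z)\ln\Big(2+\frac{E+y}\Gamma\Big)+\|c\|e^{-yt/2}\Big]. \tag{15}$$

*Proof.* We interpolate between the two quantities. For $t/2\le r\le t$, set

$$\Phi(r)=e^{iz(t-r)}\langle\{j_tY,j_r\mathcal G_c(z,r)\}\rangle-i\int_r^te^{iz(t-s)}\langle\{j_tY,j_sc\}\rangle\,ds.$$

Then $\Phi(t)$ is the approximation, and $|\Phi(t/2)-G_{Y,c}|\lesssim\|Y\|\|c\|e^{-yt/2}/y$.

Take the right derivative using Eqs. (11) and (14). The Hamiltonian terms and the source cancel. What remains is $e^{iz(t-r)}\Theta(\mathcal G_c(z,r))$, where

$$\Theta(Q)=2\langle\{j_tY,j_r\mathcal DQ\}\rangle+\lim_{\epsilon\downarrow0}\frac1\epsilon\sum_p\langle\{j_tY,\beta_pZ_p\}\rangle,\qquad Z_p=j_r\delta_{\bar p}Q .$$

The even operator $Z_p$ commutes with $\beta_p$. Hence

$$\{j_tY,\beta_pZ_p\}=\{\beta_p,j_tY\}Z_p+\beta_p[Z_p,j_tY]. \tag{16}$$

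By Eq. (8), $\epsilon^{-1}\{\beta_p,j_tY\}\to\{j_ra_p,j_tY\}$.

If $Q$ is linear, then $Z_p$ is a number and the last term of Eq. (16) vanishes. The other terms cancel by Eq. (6). Thus **$\Theta$ vanishes on linear operators**.

For general odd $Q$, the dissipator term and the first term of Eq. (16) are $\lesssim\Gamma\|Q\|\|Y\|$. For the last term we use Eq. (9). By Eq. (8), the relevant functions are

$$F_p(s)=\begin{cases}\langle\{j_sa_p,[Z_p,j_tY]\}\rangle,&0<s<r,\\ \langle[Z_p,\{j_sa_p,j_tY\}]\rangle,&r<s<t,\end{cases}$$

and zero otherwise. Each branch is Hölder continuous by Eq. (7). At $s=r$ the branches differ by $\langle\{j_r\delta_p\delta_{\bar p}Q,j_tY\}\rangle$. These jumps sum to zero by Eq. (6).

Lemma 1 therefore applies with $B=C\sqrt\Gamma\|Q\|\|Y\|$ and $\tau_1=\min(1/E,t-r)$. The limit defining $\Theta$ exists, and

$$|\Theta(Q)|\lesssim\Gamma\|Q\|\|Y\|\ln\Big(2+\frac E\Gamma+\frac1{\Gamma(t-r)}\Big).$$

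We may subtract any linear operator from $Q=\mathcal G_c$, which replaces $\|Q\|$ by $q_c(z)$. The function $\Phi$ is continuous, so the mean value inequality applies to its right derivative. Integrating the bound against $e^{-y(t-r)}$ gives Eq. (15). ∎

We need the size of $q_c$ at the energies that occur in Eq. (13).

**Lemma 2.** For $c=a_p$ and $z=\mu_p+iy$, with $y>0$ and $y\ge\pi T$,

$$\|\mathcal G_c\|\lesssim\frac{\sqrt\Gamma}{D+y},\qquad q_c(z)\lesssim\sqrt\Gamma\,\frac{\min(U,D+y)}{(D+y)^2}. \tag{17}$$

*Proof.* We first show that the periodic solution of Eq. (14) is $\lesssim\sup\|c(t)\|/(D+y)$ for any periodic source $c(t)$ with the same charge as $a_p$. We work in the Hilbert–Schmidt norm.

Contraction gives the factor $1/(y+g/2)$. This suffices unless $\Delta\ge2\pi n\Gamma$. In that case, let $\mathcal M$ be the homogeneous evolution over one period. Without $\mathcal D$, it is normal, with eigenvalues $e^{-y\tau_0}e^{i\varphi}$. Each $\varphi$ is at least $\Delta\tau_0$ away from $2\pi\mathbb Z$, so

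$$|1-e^{-y\tau_0}e^{i\varphi}|\ge|\sin(\varphi/2)|\ge\Delta\tau_0/\pi.$$

Restoring $\mathcal D$ changes $\mathcal M$ by at most $n\Gamma\tau_0$. Hence $\|(1-\mathcal M)^{-1}\|\le2\pi/(\Delta\tau_0)$. The source accumulated over one period is at most $\tau_0\sup\|c(t)\|$. This gives the factor $2\pi/\Delta$ and proves the claim.

Let $\mathcal G^0$ be the linear solution for $V=0$. The difference $\mathcal G_c-\mathcal G^0$ solves Eq. (14) with source $[V,\mathcal G^0]$. Therefore

$$\sup_t\|\mathcal G_c-\mathcal G^0\|\le\frac{CU}{D+y}\sup_t\|\mathcal G^0\|.$$

If $CU\le(D+y)/2$, then $\sup\|\mathcal G^0\|\le2\sup\|\mathcal G_c\|$, and the bound on $q_c$ follows. Otherwise we use $q_c\le\sup\|\mathcal G_c\|$. ∎

### D. Floquet quantum master equation

Inserting the approximate Green's function into Eq. (13) closes the equation for the density matrix:

$$\partial_t\rho=\mathcal L(t)\rho=-i[H,\rho]+\sum_\alpha\mathcal L_\alpha\rho,\qquad \mathcal L_\alpha\rho=\mathcal D_\alpha\rho+\sum_{p\in\alpha}\big[\{\tilde a_p,\rho\},a_{\bar p}\big], \tag{18}$$

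$$\tilde a_p(t)=\frac12\int\nu(dy)\Big[\mathcal G_{a_p}(\mu_p+iy,t)+\frac{ia_p}{y+E}\Big]. \tag{19}$$

The last term makes the integral converge, since $\mathcal G_{a_p}=-ia_p/y+O(\sqrt\Gamma E/y^2)$. It drops out of Eq. (18) by Eq. (6). Equation (18) is linear and time-local, needs no self-consistency, and preserves trace and Hermiticity.

*Relation to the Redfield equation.* Let $U_S(t)$ be the evolution operator of the isolated dot, and write $U_S^\dagger a_pU_S=\sum_\Omega e^{i\Omega t}a_p(\Omega)$. If $\mathcal D$ is omitted from Eq. (14), the component $a_p(\Omega)$ enters $\frac14a_p+\tilde a_p$ with the factor

$$\tfrac12f(\Omega-\mu_p)+i\Lambda(\Omega-\mu_p). \tag{20}$$

Here $\Lambda$ is a real, even principal-value function. Equation (18) is then the Floquet–Redfield equation. Dropping $\Lambda$ as well gives the Hilbert-space FQME of Ref. [1].

### E. Error of the observables

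Let $\Pi(t,s)$ be the propagator of Eq. (18) on traceless Hermitian operators that commute with $N$. Using the induced trace norm, define the stability factor

$$S=\Gamma\sup_t\int_{-\infty}^t\|\Pi(t,s)\|\,ds. \tag{21}$$

It is computed from Eq. (18) alone. If $S<\infty$, periodicity makes $\Pi$ decay exponentially. Equation (18) then has a unique periodic solution $\rho_F$ of unit trace in this sector. Put

$$\tilde\eta=\eta\,\ln(2/\eta)\,\ln(2+E/\Gamma),$$

with $\tilde\eta=0$ when $U=0$.

**Theorem 2.** For every drive, interaction, coupling, bias and $T\ge0$, the exact state satisfies

$$\limsup_{t\to\infty}\|\partial_t\rho-\mathcal L(t)\rho\|_1\lesssim\Gamma\tilde\eta. \tag{22}$$

If $S<\infty$, then also

$$\limsup_{t\to\infty}\|\rho-\rho_F\|_1\lesssim S\tilde\eta, \tag{23}$$

$$\limsup_{t\to\infty}|J_\alpha-\mathrm{Tr}\,N\mathcal L_\alpha\rho_F|\lesssim\Gamma\tilde\eta\,\big[1+S\ln(2+E/D)\big]. \tag{24}$$

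We do not assume that the exact dynamics has a periodic limit. Spin-resolved currents are included, since $\alpha$ can carry a spin label.

*Proof.* Take even $X$ with $\|X\|\le1$. The difference $I_\alpha(X,t)-\mathrm{Tr}\,X\mathcal L_\alpha\rho$ is a $\nu$-integral of Green's function errors with $Y=\delta_{\bar p}X$ and $c=a_p$. Here $\|Y\|\le2\sqrt\Gamma$. For decreasing $\phi\ge0$, comparing the Matsubara sum with an integral gives

$$\int_{y_1}^{y_2}\phi\,d\nu\le\frac4\pi\int_{y_1/2}^{y_2}\phi\,dy .$$

We split the integral at some $y_0\in(0,\Gamma]$.

For $y<y_0$, Eq. (8) expresses $G_{Y,a_p}$ as an anticommutator with a smeared input field of norm at most $(2y)^{-1/2}$. Together with Lemma 2, this bounds the error by $C\sqrt{\Gamma/y}$. The contribution of this region is $\lesssim\sqrt{\Gamma y_0}$.

For $y\ge y_0$, we use Theorem 1. Its last term contributes nothing as $t\to\infty$. Lemma 2 and the inequality $\min(U,D+y)\le\min(U,D)(D+y)/D$ bound the rest by

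$$C\Gamma\eta\int_{y_0/2}^\infty\frac{D\,dy}{y(D+y)}\ln\Big(2+\frac{E+y}\Gamma\Big)\lesssim\Gamma\eta\,\ln\frac{2D}{y_0}\,\ln\Big(2+\frac E\Gamma\Big).$$

If $\eta=0$, let $y_0\to0$. Otherwise choose $y_0=\Gamma\eta^2$, so that $D/y_0\le\eta^{-3}$. In both cases,

$$\limsup_{t\to\infty}\sup_{\|X\|\le1}|I_\alpha(X,t)-\mathrm{Tr}\,X\mathcal L_\alpha\rho|\lesssim\Gamma\tilde\eta. \tag{25}$$

Summing over $\alpha$ gives Eq. (22). Duhamel's formula for the traceless operator $\rho-\rho_F$ gives Eq. (23). Finally, Lemma 2 and the large-$y$ expansion imply $\|\mathcal L_\alpha\|\lesssim\Gamma\ln(2+E/D)$. Equations (23) and (25), with $X=N/n$, then give Eq. (24). ∎

## III. Analytical Results

### A. Results for weak interaction

**Proposition 1.** There is $c_0>0$, depending only on $n$, $m$ and $\Gamma/g$, such that $U\le c_0\Gamma$ implies $S\lesssim1$. This holds for every drive, bias and temperature.

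*Proof.* First let $V=0$. Then $\tilde a_p$ is linear, and the adjoint of $\mathcal L$ has the form $L_t+\mathcal C(\sigma_t)$. Here $\mathcal C(\sigma)$ contracts one pair of factors of an antisymmetrized product with the antisymmetric form $\sigma$, summed over pairs.

The two-point function $\chi(c,c')=\frac12\langle[c,c']\rangle$ obeys the closed, exponentially stable equation

$$\dot\chi=L_t\chi+\sigma_t,\qquad (L\chi)(c,c')=\chi(Lc,c')+\chi(c,Lc').$$

Let $\chi_t$ be its periodic solution. By Eq. (22) with $\eta=0$, the exact two-point function converges to $\chi_t$. Hence $\|\chi_t\|\lesssim1$.

The contractions commute with each other, and $\mathcal C(\chi)L-L\mathcal C(\chi)=\mathcal C(L\chi)$. So for any solution $\varrho$ of Eq. (18), the functional

$$X\mapsto\mathrm{Tr}\,\varrho(t)\,e^{-\mathcal C(\chi_t)}X$$

evolves under $L_t$ alone. If $\varrho$ is traceless, this functional vanishes on the identity, while $L_t$ contracts traceless operators. Thus $\|\Pi(t,s)\|\lesssim e^{-g(t-s)/2}$.

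Restoring $V$ changes $\mathcal G_{a_p}$ by $\lesssim\sqrt\Gamma U/(\Gamma+y)^2$, by the contraction bound for Eq. (14). It therefore changes $\mathcal L$ by $\lesssim U$. Gronwall's inequality preserves the exponential decay when $c_0$ is small. ∎

In particular, at $U=0$ the periodic many-body state and the currents are exact at every coupling, consistent with Ref. [4].

### B. Results for weak coupling

Fix a Hamiltonian $H_*(t)$, the chemical potentials and the temperature, with $\Delta+T>0$. Rescale $a_\alpha\to\sqrt\lambda\,a_\alpha$. Let $\lambda\mathcal R(t)$ be the Floquet–Redfield dissipator of $H_*$.

By Eq. (20), the long-time average of $\mathcal R$ in the interaction picture is the Floquet–Davies generator $\mathcal R^\natural$. This is a Lindbladian with jump operators $\sqrt{f(\Omega-\mu_p)}\,a_p(\Omega)$. Its Lamb shift is proportional to $\sum_{p,\Omega}\Lambda(\Omega-\mu_p)a_p(\Omega)^\dagger a_p(\Omega)$. We use the following ergodicity condition.

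**(C)** No two nonzero orthogonal subspaces are both invariant under all jump operators.

Condition (C) holds if the span of the jump operators contains linear operators that, with their adjoints, span all linear operators. Indeed, every dot operator is then a sum of products with the adjoints on the left. Such products cannot connect two orthogonal invariant subspaces. This covers three cases:

- any dot at $T>0$;
- any non-interacting dot;
- any dot with a lead that couples to all orbitals and only removes electrons.

**Proposition 2.** Under (C), $S$ is bounded uniformly for all sufficiently small $\lambda$ and $\theta=\sup_t\|H-H_*\|$.

The proof uses contraction that is independent of the Hamiltonian. Wolff, Malz and Trivedi [16] study this property in general. We give the short argument needed here.

*Proof.* The resolvent estimate in Lemma 2 also holds for $H_*$ without damping, with $D$ replaced by $\Delta+T$. Treating $\mathcal D$ and $H-H_*$ as sources gives

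$$\mathcal L=-i[H,\cdot]+\lambda\mathcal R(t)+O(\lambda^2+\lambda\theta). \tag{26}$$

It suffices to show that $\|\Pi(s+1/\lambda,s)\|$ stays below a constant smaller than one, uniformly in $s$.

Suppose this fails along a sequence with $\lambda,\theta\to0$. Pass to the interaction picture of $H$ and the rescaled time $\tau=\lambda(t-s)\in[0,1]$. The generators are bounded, so a subsequence converges weak-$*$ to some $\mathcal R_\infty(\tau)$. The propagators converge uniformly, and the limit at $\tau=1$ has norm at least one.

Over a window of fixed length $\ell$ in the original time, the averaged generator is a unitary conjugate of $\mathcal R^\natural$, up to $O(1/\ell+\ell\theta+\lambda)$. Hence $\mathcal R_\infty(\tau)$ lies almost everywhere in the closed convex hull $\mathcal K$ of these conjugates. All elements of $\mathcal K$ are Lindbladians. The unitaries here, and the projections below, commute with $N$.

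For a projection $P$ and a Lindbladian $\mathcal A$, define the leakage $\mathrm{Tr}(1-P)\mathcal A(P)$. It vanishes exactly when the range of $P$ is invariant under the jumps. By (C) and compactness, the leakages of any two nonzero orthogonal projections under $\mathcal R^\natural$ sum to at least a fixed positive number. This inequality is linear and unitarily invariant, so it holds throughout $\mathcal K$.

Since the limit propagator is not a strict contraction, two states $\varrho(\tau)$ and $\varrho'(\tau)$ remain orthogonal on $[0,1]$. Choose an interior time at which both are differentiable and obey the limit equation. Let $P$ be the support of $\varrho$ at that time. The nonnegative function $\mathrm{Tr}(1-P)\varrho(\tau)$ has a zero there, so its derivative vanishes. As $\varrho$ dominates a positive multiple of $P$, the leakage of $P$ is zero. The same holds for the support of $\varrho'$, which is a contradiction. ∎

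If $H_*$ is non-interacting, Proposition 2 makes $S$ bounded for small $U$ and small $\Gamma$ in any ratio. The error is then of order $\Gamma U/D^2$, up to logarithms.

*Plateau heights.* Now let $H=H_*$ be any fixed Hamiltonian satisfying (C) and $\Delta+T>0$. The contraction argument shows that $\mathcal R^\natural$ has a unique stationary state $\rho^\natural$. By uniqueness it commutes with $U_S(\tau_0)$, so $\rho_0=U_S\rho^\natural U_S^\dagger$ is periodic.

The equation $\partial_t\rho_1+i[H,\rho_1]=\mathcal R\rho_0$ has a traceless periodic solution, because its solvability condition follows from $\mathcal R^\natural\rho^\natural=0$. By Eq. (26), $\rho_0+\lambda\rho_1$ solves Eq. (18) up to $O(\lambda^2)$. Since $S$ is bounded, $\rho_F=\rho_0+O(\lambda)$. Theorem 2 then shows that every long-time limit point of the exact period-averaged current obeys

$$\bar J_\alpha=\lambda J_\alpha^\natural+O(\lambda^2\ln^2\lambda). \tag{27}$$

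Here $J_\alpha^\natural$ is the net rate of jumps into the dot through channel $\alpha$ in the state $\rho^\natural$. Equation (27) includes $T=0$.

The same argument applies to the Redfield equation with $\Lambda$ dropped. For $V=0$ the Lamb shift is a constant, because the terms $(p,\Omega)$ and $(\bar p,-\Omega)$ combine into an anticommutator of linear operators. Hence the Hilbert-space FQME and Floquet NEGF currents differ by $O(\lambda^2)$ when $\Delta+T>0$. This proves the agreement between them observed in Ref. [1].

### C. Results for a single interacting level

The product $\Gamma U/D^2$ is the actual order of the error of our scheme. Take $T=\mu=0$, $\mathbf\Gamma=\Gamma\mathbf 1$, and

$$H=\Delta(n_\uparrow+n_\downarrow)+u(n_\uparrow-\tfrac12)(n_\downarrow-\tfrac12),$$

regarded as periodic with $\omega\gg\Delta\gg\Gamma$. Equation (13) gives

$$\langle n_\uparrow\rangle=\tfrac12+\frac1\pi\int_0^\infty\operatorname{Re}G_{d_\uparrow,d_\uparrow^\dagger}(iy)\,dy.$$

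Equation (14) closes on $d_\uparrow^\dagger$ and $d_\uparrow^\dagger(n_\downarrow-\frac12)$, with damping rates $\Gamma/2$ and $3\Gamma/2$. Put $\zeta=z-\Delta$. To first order in $u$, our Green's function and the exact Hartree term change by

$$\frac{u\langle n_\downarrow-\frac12\rangle}{(\zeta+i\Gamma/2)(\zeta+3i\Gamma/2)}\qquad\text{and}\qquad\frac{u\langle n_\downarrow-\frac12\rangle}{(\zeta+i\Gamma/2)^2},$$

respectively. Integrating the difference, the exact minus the approximate occupation is $-u\Gamma/(4\pi\Delta^2)$ to leading order. Thus the powers in $\eta$ cannot be improved for this scheme.

For comparison, the undamped FQME gives zero occupation at $u=0$, whereas the exact value is $\pi^{-1}\arctan(\Gamma/2\Delta)$. It cannot obey a product bound.

### D. Interacting system with circular driving

Consider the two-orbital dot of Ref. [1], with on-site repulsion $u>0$. Both spins are driven by resonant circular light:

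$$h_{11}=\varepsilon,\qquad h_{22}=\varepsilon+\omega,\qquad h_{12}=Ae^{i\omega t},\qquad 0<2A<\omega.$$

Each lead couples to each spin orbital through a separate channel of width $\gamma$, and $T=0$.

In the rotating frame the dot is a Hubbard dimer. Its one-electron energies are $\varepsilon\pm A$. Its lowest two-electron energy is $2\varepsilon-\kappa$, where

$$\kappa=\tfrac12\big(\sqrt{u^2+16A^2}-u\big)<2A.$$

Tunneling through orbital 2 costs an extra $\omega$ in the laboratory frame. All addition energies are at least $\varepsilon-A-\kappa$. We take $\mu_R$ below this value, so the right lead only removes electrons and (C) holds.

For $\varepsilon-A<\mu_L<\varepsilon+A-\kappa$, the empty state and the two bonding states form a closed set. Each bonding state is filled at rate $\gamma/2$ from the left, through orbital 1. It empties at rate $\gamma/2$ to the left, through orbital 2, and at rate $\gamma$ to the right. The Lamb shift is a constant on this spin doublet. The probability of one electron is therefore $2/5$. For $\Delta>0$, Eq. (27) gives

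$$\bar J_L=\tfrac25\gamma+O(\gamma^2\ln^2\gamma). \tag{28}$$

The interacting ansatz of Ref. [1], with occupations fixed at $1/2$, averages two non-interacting solutions whose levels differ by $u$. Just above $\mu_L=\varepsilon-A$ it gives $\gamma/4$ at weak coupling, instead of $2\gamma/5$.

It also misses a threshold. Take $\varepsilon=-0.1$, $\omega=0.2$, $A=0.1/\sqrt2$, $u=0.1$ and $\mu_R=-0.4$, in eV, as in Ref. [1]. Then $\kappa=0.1$. The singlet becomes accessible at $\mu_L\approx-0.129$, while the next step of the ansatz lies at $\mu_L\approx-0.071$.

## IV. Conclusion

We have derived an interacting Floquet Green's function and a Floquet master equation from one linear equation for damped tunneling operators. Their error comes only from the nonlinear part of these operators. It is therefore bounded by the product of a coupling parameter and an interaction parameter. This extends the agreement found in Ref. [1] to free electrons at any coupling, and to interacting electrons at weak coupling, down to zero temperature.

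The result has limits. It assumes wide-band leads and a positive width for every orbital, and its constants grow with the size of the dot. Outside the regimes of Propositions 1 and 2, the factor $S$ must be computed. Equation (18) need not be completely positive, and we do not claim that the logarithms are necessary. Finally, $\eta$ is not small when $T+\Delta\lesssim\Gamma\lesssim U$, that is, on the edge of a step at low temperature or at strong coupling with strong interaction.
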